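\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sG}{\mathscr{G}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\relint}{relint}
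\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Div}{div}

\title{Fixed ideals on toric varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an affine toric variety in characteristic $p>0$, equipped with a
toric $p^{-e}$-linear map $\phi$ and a monomial ideal $\ba$. Hsiao, Schwede
and Zhang classified the ideals fixed by the Cartier algebra of $\phi$ and
$\ba^t$. We give a one-page proof of their theorem. A single linear inequality
computes the image of every ideal, monomial or not, whose exponents lie in a
shifted Newton polyhedron, and the classification is read off from this
formula. The same formula gives their description of the fixed ideals by log
resolutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an $F$-finite Noetherian ring of characteristic $p>0$, let $q=p^e$
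with $e>0$, and let $\phi:R\to R$ be a $p^{-e}$-linear map, that is, an
additive map with $\phi(r^qf)=r\phi(f)$. Blickle and B\"ockle proved that only
finitely many ideals satisfy $\phi(I)=I$ \cite{BB}. Blickle asked whether such
finiteness persists for algebras of these maps \cite[Question 5.4]{BliAlg}. A
basic example is the Cartier algebra $\cC=\cC^{\phi,\ba^t}$ attached to an
ideal $\ba$ and a rational number $t\geq0$ with denominator prime to $p$. Its
positive part acts on ideals by
\[
\cC_+(I)=\sum_n\phi^n\Big(\overline{\ba^{t(q^n-1)}}\cdot I\Big).
\]
Here the bar is integral closure, and $n$ runs over the positive integers with
$t(q^n-1)\in\bZ$. We call these $n$ \emph{admissible}; there are infinitely
many. An ideal is \emph{fixed} if $\cC_+(I)=I$.

Hsiao, Schwede and Zhang settled the toric case by listing the fixed ideals
\cite{HSZ}. Let $\sigma$ be a rational convex polyhedral cone in $M_\bR$,
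where $M$ is a lattice, and put $S=\sigma\cap M$ and $R=k[S]$. Let $\ba$ be a
monomial ideal, and let $\phi:R\to R$ be given by $\phi(f)=\phi_c(x^{-w}f)$,
where $w\in M$ and $\phi_c$ is the canonical splitting. Put
\[
z=\frac{w}{1-q},\qquad P=t\Newt(\ba),\qquad Q=z+P,
\]
and attach to each face $\tau$ of $P$, including $P$ itself, the ideal
\[
I_\tau=\big\langle x^u \bigm| u\in S\cap\relint(z+\tau')
\text{ for some face }\tau'\supseteq\tau\big\rangle .
\]

\begin{mainthm}[{\cite[Theorem 3.5]{HSZ}; Theorem \ref{thm:main} below}]
An ideal $I\subseteq R$ is fixed if and only if $I=\sum_{\tau\in\sG}I_\tau$
for some set $\sG$ of faces of $P$.
\end{mainthm}

The empty set $\sG$ gives the zero ideal. Since $P$ has finitely many faces,
there are finitely many fixed ideals.

Our purpose is to give a simpler proof. Write $Q=\{\ell\geq0\}$, where
$\ell$ is a vector of affine functions. A monomial operator of degree $n$ in
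$\cC$ can carry $x^v$ to $x^u$ exactly when
\[
q^n\ell(u)\geq\ell(v).
\]
When $v\in Q$ and $n$ is large, this depends only on the signs of the entries
of $\ell(u)$ and $\ell(v)$, and it says that $u\in Q$ and that $v$ lies in the
smallest face $F_u$ of $Q$ containing $u$. Writing $\Exp(I)$ for the set of
exponents that occur in elements of $I$, we obtain a formula for $\cC_+$
itself.

\begin{proposition*}[Proposition \ref{prop:formula}]
If $I$ is any ideal with $\Exp(I)\subseteq Q$, then $\cC_+(I)$ is spanned by
the monomials $x^u$, $u\in Q\cap M$, for which $F_u$ meets $\Exp(I)$.
\end{proposition*}

Taking an infimum in the same inequality shows that every fixed ideal
satisfies this hypothesis, and the Main Theorem follows.

For an illustration, take $R=k[x,y]$, $w=(q-1,q-1)$,
$\ba=\langle x^3,xy,y^3\rangle$ and $t=2$. The polyhedron $Q$ is shaded below,
and the three points of $S$ on its boundary are drawn solid.
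\begin{center}
\begin{tikzpicture}[scale=0.55]
\fill[gray!30] (-1,5.5)--(-1,5)--(1,1)--(5,-1)--(5.5,-1)--(5.5,5.5)--cycle;
\draw[very thick] (-1,5.5)--(-1,5)--(1,1)--(5,-1)--(5.5,-1);
\draw (0,5.5)--(0,0)--(5.5,0);
\foreach \x in {0,...,5}{\foreach \y in {0,...,5}{\draw (\x,\y) circle (2.5pt);}}
\fill (3,0) circle (5pt);
\fill (1,1) circle (5pt);
\fill (0,3) circle (5pt);
\node at (2.7,-0.55) {\scriptsize $x^3$};
\node at (0.55,0.55) {\scriptsize $xy$};
\node at (-0.6,2.7) {\scriptsize $y^3$};
\node at (3.5,3.5) {$Q$};
\end{tikzpicture}
\end{center}
The points of $S$ in the interior give $J=\langle x^4,x^2y,xy^2,y^4\rangle$,
and the fixed ideals are
\[
0,\quad J,\quad J+\langle x^3\rangle,\quad J+\langle y^3\rangle,\quad
J+\langle x^3,y^3\rangle,\quad \langle x^3,xy,y^3\rangle .
\]
The formula also gives, for instance,
$\cC_+(\langle x^3+y^3\rangle)=J+\langle x^3,y^3\rangle$.

The only earlier proof that we know is the one in \cite{HSZ}. It iterates the
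equation $\cC_+(I)=I$, evaluates a telescoping Minkowski sum and passes to a
limit to place $\Exp(I)$ in $Q$. It then shows that $I$ is monomial, and uses
convex combinations to fill in relative interiors of faces
\cite[Propositions 3.2 and 3.4]{HSZ}. Two further arguments establish the two
inclusions in $\cC_+(I_\tau)=I_\tau$. Here the iteration and the limit are not
needed, and the other four steps are replaced by the one formula above.

Several ingredients are borrowed. Lemma \ref{lem:ineq}(ii) merges two devices
from those propositions of \cite{HSZ}: isolating a term with a high power of
$\phi_c$, and multiplying by $x^{q^nu-v}$. Supporting functionals appear in
the last step of the proof in \cite{HSZ}. The infimum argument is an instance
of the contracting property of $p^{-e}$-linear maps, used by Anderson
\cite{And} and Blickle \cite{BliAlg}. Newton polyhedron formulas for
multiplier ideals and test ideals go back to \cite{How,HY,BliTor}.

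Finally, the formula yields the second theorem of \cite{HSZ}. Let $\Delta$ be
the effective toric $\bQ$-divisor on $X=\Spec R$ that corresponds to $\phi$,
and put $Z=\Supp\Delta\cup\Sing X\cup V(\ba)$.

\begin{theorem*}[{\cite[Theorems 5.4 and 5.5]{HSZ}; Theorem \ref{thm:res} below}]
A nonzero ideal $I\subseteq R$ is fixed if and only if
\[
I=\pi_*\cO_{X'}\big(\lceil K_{X'}-\pi^*(K_X+\Delta)-tG+\varepsilon E\rceil\big)
\qquad(0<\varepsilon\ll1)
\]
for a toric log resolution $\pi:X'\to X$ with $\ba\cO_{X'}=\cO_{X'}(-G)$ and
an effective divisor $E$ with $\pi(E)\subseteq Z$.
\end{theorem*}

In \cite{HSZ} the divisor $E$ comes from perturbing a non-lc ideal by an
auxiliary monomial ideal. We read $E$ off directly from $\Exp(I)$.

\section{Preliminaries for toric triples}

We keep the notation of the introduction. The field $k$ is $F$-finite but need
not be perfect, and $\sigma$ need not be pointed. We assume $\ba\neq0$. (If
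$\ba=0$ and $t>0$, then $P$ is empty and only $0$ is fixed. If $t=0$, the
convention $\ba^0=R$ lets us take $\ba=R$.)

\subsection{Newton polyhedra}
Let $\ba$ be generated by the $x^g$ with $g$ in a finite set
$\Gamma\subseteq S$. Then $\Newt(\ba)=\Conv(\Gamma+S)=\Conv(\Gamma)+\sigma$.
Hence $s\Newt(\ba)=s\Conv(\Gamma)+\sigma$ for $s>0$. For $s=0$ we take this
equality as the definition, in agreement with $\ba^0=R$. The next fact is
classical, and we include a proof for completeness.

\begin{lemma}\label{lem:closure}
For an integer $j\geq0$, the ideal $\overline{\ba^j}$ is spanned by the $x^m$
with $m\in j\Newt(\ba)\cap M$.
\end{lemma}

\begin{proof}
Since $\sigma$ is rational, such an $m$ lies in $\sum_g\lambda_gg+\sigma$ for
some rational $\lambda_g\geq0$ with sum $j$. If $d$ is a common denominator,
then $(x^m)^d\in(\ba^j)^d$, so $x^m\in\overline{\ba^j}$.

Conversely, suppose a linear form is at least $b$ on $j\Newt(\ba)$. Its
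minimum over the exponents of $f$ defines a valuation $\nu(f)$, with
$\nu\geq b$ on $\ba^j$. Then $\nu(f)\geq b$ for $f\in\overline{\ba^j}$ too,
since otherwise the leading term of an equation of integral dependence would
have smaller value than every other term. So the exponents of $f$ lie in every
closed half-space containing $j\Newt(\ba)$, and hence in $j\Newt(\ba)$.
\end{proof}

\subsection{The Cartier algebra}
Fix a $p^{-e}$-linear map $\kappa:k\to k$ with $\kappa(1)=1$; for perfect $k$
it is $a\mapsto a^{1/q}$. The canonical splitting (see \cite{Pay}) is the
$p^{-e}$-linear map on $k[M]$ given by
\[
\phi_c(ax^m)=\begin{cases}\kappa(a)\,x^{m/q}&\text{if }m\in qM,\\
0&\text{otherwise.}\end{cases}
\]
Since $(q^n-1)z=-(1+q+\dots+q^{n-1})w\in M$, we have
$\phi^n(f)=\phi_c^n(x^{(q^n-1)z}f)$. By Lemma \ref{lem:closure}, the
definition of $\cC_+$ therefore reads
\begin{equation}\label{eq:C}
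\cC_+(I)=\sum_{n\text{ admissible}}\ \ \sum_{m\in(q^n-1)Q\cap M}\phi_c^n(x^mI).
\end{equation}

\subsection{Faces}
Choose any affine functions $\ell_1,\dots,\ell_r$ on $M_\bR$ such that
$Q=\{u\mid\ell(u)\geq0\}$, where $\ell=(\ell_1,\dots,\ell_r)$ and vectors are
compared entrywise. As $Q$ is nonempty and $Q+\sigma=Q$, the linear parts of
the $\ell_i$ are nonnegative on $\sigma$. Thus
\begin{equation}\label{eq:mono}
\ell(u+s)\geq\ell(u)\qquad(u\in M_\bR,\ s\in\sigma).
\end{equation}

The faces of a polyhedron are the nonempty sets obtained by turning some of
its defining inequalities into equalities \cite[\S8.3]{Sch}, and their
relative interiors partition it \cite[Theorem 18.2]{Roc}. So the smallest face
of $Q$ containing a point $u\in Q$ is
\begin{equation}\label{eq:face}
F_u=\{v\in Q\mid \ell_i(v)=0\text{ whenever }\ell_i(u)=0\},
\end{equation}
and $v\in F_u$ is equivalent to $F_v\subseteq F_u$. The other inequalities are
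strict at $u$, so $F_u$ is the face whose relative interior contains $u$.
Consequently
\begin{equation}\label{eq:Itau}
I_\tau=\Span_k\{x^u\mid u\in Q\cap S,\ F_u\supseteq z+\tau\}.
\end{equation}
Indeed, these monomials are the given generators of $I_\tau$, and their span
is already an ideal because \eqref{eq:mono} gives $F_{u+s}\supseteq F_u$ for
$s\in S$.

\section{Fixed ideals on toric varieties}

Recall that $\Exp(I)$ consists of the $v$ such that $x^v$ has nonzero
coefficient in some element of $I$. We do not assume that $x^v$ itself lies in
$I$.

\begin{lemma}\label{lem:ineq}
Let $I\subseteq R$ be an ideal and let $u\in M$.
\begin{itemize}
\item[(i)] If $u\in\Exp(\cC_+(I))$, then $q^n\ell(u)\geq\ell(v)$ for some
$v\in\Exp(I)$ and some $n>0$.
\item[(ii)] If $v\in\Exp(I)$ and $q^n\ell(u)\geq\ell(v)$ for all $n\gg0$, then
$x^u\in\cC_+(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
Evaluating the affine map $\ell$ at $(q^nu-v)/(q^n-1)$ shows that
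\[
q^nu-v\in(q^n-1)Q\iff q^n\ell(u)\geq\ell(v).
\]
Every exponent $u$ of $\phi_c^n(x^mf)$ satisfies $q^nu-v=m$ for an exponent
$v$ of $f$, so (i) follows from \eqref{eq:C}.

For (ii), choose $f\in I$ in which $x^v$ has coefficient $1$. For $n\gg0$, no
nonzero exponent of $x^{-v}f$ lies in $q^nM$, and so
\[
\phi_c^n(x^{q^nu-v}f)=x^u\,\phi_c^n(x^{-v}f)=x^u .
\]
For large admissible $n$, the left side lies in $\cC_+(I)$ by \eqref{eq:C}.
\end{proof}

\begin{proposition}\label{prop:formula}
If $I\subseteq R$ is an ideal with $\Exp(I)\subseteq Q$, then
\[
\cC_+(I)=\Span_k\{x^u\mid u\in Q\cap M,\ F_u\cap\Exp(I)\neq\emptyset\}
=\sum_{v\in\Exp(I)}I_{F_v-z}.
\]
\end{proposition}

\begin{proof}
Let $v\in\Exp(I)$, so that $\ell(v)\geq0$. The inequality
$q^n\ell(u)\geq\ell(v)$ holds for some $n$, or equivalently for all large $n$,
exactly when $\ell(u)\geq0$ and each $\ell_i$ vanishing at $u$ vanishes at
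$v$. By \eqref{eq:face}, this means that $u\in Q$ and $v\in F_u$. The two
parts of Lemma \ref{lem:ineq} now give the first equality. All the exponents
$u$ that appear lie in $S$, because $\cC_+(I)\subseteq R$, so the second
equality is \eqref{eq:Itau}.
\end{proof}

\begin{theorem}\label{thm:main}
An ideal $I\subseteq R$ is fixed if and only if $I=\sum_{\tau\in\sG}I_\tau$
for some set $\sG$ of faces of $P$.
\end{theorem}

\begin{proof}
By \eqref{eq:Itau}, every $v\in\Exp(I_\tau)$ lies in $Q$ and satisfies
$x^v\in I_{F_v-z}\subseteq I_\tau$. Hence $\cC_+(I_\tau)=I_\tau$ by
Proposition \ref{prop:formula}. Since $\cC_+$ commutes with sums, every sum of
the $I_\tau$ is fixed.

Conversely, let $I$ be fixed; we may assume $I\neq0$. By Proposition
\ref{prop:formula} it suffices to prove $\Exp(I)\subseteq Q$. Fix $i$ and let
$\mu$ be the infimum of $\ell_i$ on $\Exp(I)$. It is finite, since
$\ell_i\geq\ell_i(0)$ on $S$ by \eqref{eq:mono}. Suppose $\mu<0$. Lemma
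\ref{lem:ineq}(i) gives, for each $u\in\Exp(I)=\Exp(\cC_+(I))$, an $n>0$ with
\[
\ell_i(u)\geq\mu/q^n\geq\mu/q .
\]
Then $\mu\geq\mu/q$, which is false for negative $\mu$. Thus every $\ell_i$ is
nonnegative on $\Exp(I)$.
\end{proof}

\begin{corollary}[{\cite{HSZ}}]
The fixed ideals form a finite set, closed under sum and intersection.
\end{corollary}

\begin{proof}
Only intersections need comment. Intersection distributes over sums of
monomial ideals, and \eqref{eq:Itau} gives $I_\tau\cap I_{\tau'}=I_{\tau''}$,
where $\tau''$ is the smallest face containing $\tau$ and $\tau'$.
\end{proof}

\section{Fixed ideals as intermediate adjoint ideals}

In this section $M$ is the character lattice of the torus of $X=\Spec R$, so
$\sigma$ spans $M_\bR$. We take $K_X$ to be minus the sum of the invariant
prime divisors. Let $\Delta$ be an effective toric $\bQ$-divisor with
$(1-q)(K_X+\Delta)=\Div(x^w)$. The corresponding map is
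$\phi(f)=\phi_c(x^{-w}f)$. It preserves $R$: for a primitive ray generator
$\rho$ of the dual cone $\sigma^\vee$, effectivity gives
$\langle w,\rho\rangle\leq q-1$, so $\langle(u-w)/q,\rho\rangle>-1$ for all
$u\in S$.

A toric log resolution $\pi:X'\to X$ is given by a smooth subdivision $\Sigma$
of $\sigma^\vee$ for which $\ba\cO_{X'}=\cO_{X'}(-G)$ is invertible. Let
$\rho$ run over the primitive ray generators of $\Sigma$, and let $D_\rho$ be
the associated prime divisors. We use the following standard facts
\cite[\S\S2.6, 3.3, 3.4, 4.3]{Ful}. Every fan has a smooth refinement. On $X'$
we have $\Div(x^u)=\sum\langle u,\rho\rangle D_\rho$ and
$K_{X'}=-\sum D_\rho$. The global sections of $\cO_{X'}(D)$, for an invariant
divisor $D$, are spanned by the $x^u$ with $\Div(x^u)+D\geq0$.

For $\nu\in\sigma^\vee$, put
\[
h_\nu=\min_{u\in Q}\langle u,\nu\rangle
=\langle z,\nu\rangle+t\min_{g\in\Gamma}\langle g,\nu\rangle,
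\qquad \ell_\nu(u)=\langle u,\nu\rangle-h_\nu .
\]
Then
\begin{equation}\label{eq:disc}
K_{X'}-\pi^*(K_X+\Delta)-tG=\sum_\rho(-1-h_\rho)D_\rho .
\end{equation}
Let $E$ be an effective divisor with
$\pi(E)\subseteq Z=\Supp\Delta\cup\Sing X\cup V(\ba)$. Since $Z$ misses the
torus, $E=\sum e_\rho D_\rho$. The \emph{intermediate adjoint ideal} that
\cite{HSZ} attaches to $E$ is
\[
\cJ(E)=\pi_*\cO_{X'}\big(\lceil K_{X'}-\pi^*(K_X+\Delta)-tG
+\varepsilon E\rceil\big)\qquad(0<\varepsilon\ll1).
\]
We compute it by the usual rounding argument; compare \cite{How,BliTor} and
\cite[Proposition 5.3]{HSZ}.

\begin{lemma}\label{lem:JE}
The inequalities $\ell_\rho\geq0$ define $Q$, and
\[
\cJ(E)=\Span_k\{x^u\mid u\in Q\cap M,\ \ell_\rho(u)>0
\text{ whenever }e_\rho=0\}.
\]
\end{lemma}

\begin{proof}
The polyhedron $Q$ is defined by the inequalities $\ell_\nu\geq0$ for
$\nu\in\sigma^\vee$. On the chart of each cone of $\Sigma$, a single $x^g$
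generates $\ba\cO_{X'}$, so $h_\nu$ is linear on that cone. Each $\ell_\nu$ is
therefore a nonnegative combination of the $\ell_\rho$, which proves the first
assertion.

By \eqref{eq:disc}, $x^u\in\cJ(E)$ if and only if
$\langle u,\rho\rangle+\lceil-1-h_\rho+\varepsilon e_\rho\rceil\geq0$ for all
$\rho$, that is, $\ell_\rho(u)+\varepsilon e_\rho>0$. The set $\ell_\rho(M)$
lies in a coset of $\bZ$. For small $\varepsilon$, the condition thus reads
$\ell_\rho(u)\geq0$ if $e_\rho>0$, and $\ell_\rho(u)>0$ if $e_\rho=0$.
\end{proof}

\begin{theorem}\label{thm:res}
A nonzero ideal $I\subseteq R$ is fixed if and only if $I=\cJ(E)$ for some
toric log resolution $\pi$ and some effective divisor $E$ with
$\pi(E)\subseteq Z$.
\end{theorem}

\begin{proof}
Suppose $I=\cJ(E)$. By Lemma \ref{lem:JE}, $I$ is monomial,
$\Exp(I)\subseteq Q$, and we may use the $\ell_\rho$ in \eqref{eq:face}. Let
$u\in Q\cap M$. If $F_u$ contains some $v\in\Exp(I)$, then each $\ell_\rho$
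that is positive at $v$ is positive at $u$, so $u\in\Exp(I)$. Since
$u\in F_u$, the converse also holds. Proposition \ref{prop:formula} gives
$\cC_+(I)=I$.

Now let $I\neq0$ be fixed. By Theorem \ref{thm:main}, $I$ is monomial and
$\Exp(I)\subseteq Q$. As $Q$ is rational, each proper face $F$ equals
$Q\cap\{\ell_{\rho_F}=0\}$ for some primitive lattice vector
$\rho_F\in\sigma^\vee$. Subdivide $\sigma^\vee$ into the domains of linearity
of $\nu\mapsto\min_{g\in\Gamma}\langle g,\nu\rangle$, star-subdivide at each
$\rho_F$, and pass to a smooth refinement. On the resulting resolution, let
$E$ be the sum of those $D_\rho$ for which $\ell_\rho$ vanishes at some point
of $\Exp(I)$.

We check that $\pi(E)\subseteq Z$. Over $X\setminus Z$, the divisor
\eqref{eq:disc} is the relative canonical divisor of a birational morphism of
smooth varieties, so it is effective. If $\pi(D_\rho)\not\subseteq Z$, it
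follows that $h_\rho\leq-1$. Then $\ell_\rho\geq1$ on $S$, and $D_\rho$ does
not occur in $E$.

Lemma \ref{lem:JE} and the choice of $E$ give $I\subseteq\cJ(E)$. For the
other inclusion, let $x^u\in\cJ(E)$, so that $u\in Q\cap M$. If $F=F_u$ is a
proper face, then $\ell_{\rho_F}(u)=0$, so $D_{\rho_F}$ occurs in $E$, which
means that $F$ meets $\Exp(I)$. If $F_u=Q$, it meets $\Exp(I)$ because
$I\neq0$. In both cases Proposition \ref{prop:formula} gives
$x^u\in\cC_+(I)=I$.
\end{proof}

\end{document}
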